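\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rs}{{\restriction}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\arr}{\mathfrak{a}}

\title[Tree properties and the failure of diamond]{Tree properties and the failure of diamond at the critical cofinality}
\author{Claude}
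\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many compactness principles at $\omega_2$ turn $2^{\omega_1}=\omega_2$ into diamond on the ordinals of cofinality $\omega_1$. We show that the tree property does not, answering a question of Zhang. Neither does the super tree property together with stationary reflection, although its slender variants do. The proof rests on a method for iterating forcings without adding subsets of $\omega_1$ when CH fails.
\end{abstract}

\maketitle

\section{Introduction, background and definitions}

Compactness tends to produce guessing. The classical instance is the theorem of Jensen and Kunen \cite{JK} that $\diamondsuit(\kappa)$ holds at every subtle cardinal. At successor cardinals, part of the guessing comes from cardinal arithmetic alone. Write $S^2_0$ and $S^2_1$ for the sets of ordinals below $\omega_2$ of cofinality $\omega$ and $\omega_1$. Shelah \cite{She} proved that $2^{\omega_1}=\omega_2$ implies $\diamondsuit(S)$ for each stationary $S\subset S^2_0$. He also proved that GCH does not imply $\diamondsuit(S^2_1)$; see \cite{SK}. The problem is therefore to decide which compactness principles, when added to $2^{\omega_1}=\omega_2$, yield $\diamondsuit(S^2_1)$.

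Several do. One is the statement that every stationary subset of $S^2_0$ contains a closed copy of $\omega_1$ \cite{FMS}. Another, due to Shelah, is stationary reflection together with the saturation of $\mathrm{NS}_{\omega_1}$; a proof is given in \cite{Zha}. In the other direction, Zhang \cite{Zha} built a model of GCH in which $\omega_2$ is generically supercompact via countably closed forcing and $\diamondsuit(S^2_1)$ fails. Our concern is with the tree properties, which contradict CH.

\begin{definition}
The \emph{tree property} holds at $\omega_2$ if every tree of height $\omega_2$ with levels of size at most $\aleph_1$ has a cofinal branch.

Following Wei\ss\ \cite{Wei}, a \emph{list} on $\lambda\geq\omega_2$ is a sequence $\langle d_x:x\in P_{\omega_2}(\lambda)\rangle$ with $d_x\subset x$. It is \emph{thin} if $|\{d_x\cap y:y\subset x\}|\leq\aleph_1$ for club many $y$. A set $d\subset\lambda$ is an \emph{ineffable branch} if $\{x:d\cap x=d_x\}$ is stationary. The \emph{super tree property} $\mathrm{ITP}(\omega_2)$ says that every thin list has an ineffable branch.
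\end{definition}

\begin{definition}
A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with at least $\aleph_2$ cofinal branches. An elementary submodel $M$ of $H(\theta)$ is \emph{$\omega_2$-guessing} if the following holds. Whenever $d\subset x\in M$ and $d\cap y\in M$ for all $y\in M$ of size at most $\aleph_1$, there is $e\in M$ with $e\cap M=d\cap M$.
\end{definition}

The first part of the next theorem is due to Baumgartner \cite{Bau}. The second is a small variation of his argument.

\begin{theorem}\label{positive}
Assume $2^{\omega_1}=\omega_2$. Each of the following implies $\diamondsuit(S^2_1)$:
\begin{enumerate}
\item there is no weak Kurepa tree;
\item the $\omega_2$-guessing models are stationary in $P_{\omega_2}(H(\omega_3))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enumerate the bounded subsets of $\omega_2$ as $\langle z_\alpha:\alpha<\omega_2\rangle$. Let $\mathcal B_\delta$ consist of the $d\subset\delta$ such that $d\cap\beta\in\{z_\alpha:\alpha<\delta\}$ for all $\beta<\delta$. Every $X\subset\omega_2$ satisfies $X\cap\delta\in\mathcal B_\delta$ for club many $\delta$. By Kunen's theorem that $\diamondsuit^-$ implies $\diamondsuit$, it suffices to find stationarily many $\delta\in S^2_1$ with $|\mathcal B_\delta|\leq\aleph_1$. Under (1), every $\delta\in S^2_1$ will do.

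Under (2), let $M$ be $\omega_2$-guessing and contain the enumeration, with $\delta=M\cap\omega_2\in\omega_2$. Then $\mathcal B_\delta\subset\{e\cap\delta:e\in M\}$. Moreover $\cf(\delta)=\omega_1$. Otherwise a cofinal subset of $\delta$ of order type $\omega$ would have the form $e\cap\delta$ with $e\in M$, which elementarity forbids.
\end{proof}

Clause (2) holds if all $\omega_2$-slender lists have ineffable branches \cite{VW,LHS}. Thin lists are $\omega_2$-slender, and this principle is the weakest of the slender strengthenings of $\mathrm{ITP}(\omega_2)$ studied in \cite{LHS}. So PFA and the usual Mitchell model over a supercompact cardinal both give $\diamondsuit(S^2_1)$. Zhang's paper ends by asking whether the tree property at $\omega_2$ is consistent with $2^{\omega_1}=\omega_2$ and $\neg\diamondsuit(S^2_1)$. We show that it is, and that the dividing line runs between thin and slender lists.

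\begin{theorem}\label{main}
If a supercompact cardinal is consistent, then so is the conjunction of the following:
\begin{enumerate}
\item $2^{\omega}=2^{\omega_1}=\omega_2$;
\item $\mathrm{ITP}(\omega_2)$;
\item for every regular $\lambda\geq\omega_2$, each stationary subset of $\lambda\cap\mathrm{cof}(\omega)$ reflects at an ordinal of cofinality $\omega_1$;
\item $\diamondsuit(S^2_1)$ fails. In fact, for every sequence $\langle g_\delta\in{}^\delta2:\delta\in S^2_1\rangle$ there is $f:\omega_2\to2$ with $f\rs\delta\neq g_\delta$ for all $\delta\in S^2_1$.
\end{enumerate}
\end{theorem}

For the tree property itself, a weakly compact cardinal is both sufficient and necessary (Theorem \ref{weaklycompact}). Both results depend on the following iteration theorem, in which the size of the continuum plays no role. A forcing is \emph{$\omega_1$-distributive} if the intersection of any $\aleph_1$ dense open sets is dense.

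\begin{theorem}\label{iteration}
Suppose $V$ satisfies GCH, $\kappa>\omega_1$ is regular, and $\theta^{\aleph_0}<\kappa$ for all $\theta<\kappa$. Let $\KK=\Add(\omega_1,\kappa)$, let $\MM$ be a poset of size at most $\kappa$, and let $W$ be a generic extension of $V$ by $\KK\times\MM$. Assume that
\begin{itemize}
\item[(H1)] $\KK\times\MM$ is $\kappa$-c.c.\ and $\kappa=\omega_2^W$;
\item[(H2)] every countable set of ordinals in $W$ is contained in a countable set of $V$.
\end{itemize}
Then in $W$ there is a countably closed, $\omega_1$-distributive, $\omega_3$-c.c.\ poset that forces clause (4) of Theorem \ref{main}.
\end{theorem}

\begin{remark}
The models of \cite{SK} and \cite{Zha} refute $\diamondsuit(S^2_1)$ through a uniformization property, and Zhang observed that this property implies CH. They therefore contain special $\omega_2$-Aronszajn trees, as do their c.c.c.\ extensions. CH also enters the proofs. Shelah's argument builds a tree of conditions with a branch for each possible future, and lets the future choose the branch. The countable pieces of that branch are arbitrary reals, and a model of size $\aleph_1$ must contain them all.

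We also use trees of conditions, but we choose the branch beforehand, from Cohen subsets of $\omega_1$ whose countable pieces lie in $V$. To make this choice we must learn what the branch has to avoid. We learn it from a second tree, whose branch is chosen with the help of a third, and so on. After $\omega$ rounds the new lengths have countable cofinality, and there is nothing left to avoid.

Two further ideas are borrowed. Absorbing a tree of conditions into a collapse, with a countably closed quotient, comes from \cite{Zha}. Taking the product of Mitchell forcing with a countably closed forcing of the ground model comes from Cummings \cite{Cum18}.
\end{remark}

The remaining sections are arranged as follows:
\begin{itemize}
\item Section \ref{arrays} introduces the forcing and proves Theorem \ref{iteration};
\item Section \ref{proofmain} lifts embeddings through it and proves Theorem \ref{main};
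\item Section \ref{optimal} obtains the tree property from the optimal hypothesis;
\item Section \ref{questions} lists some open questions.
\end{itemize}

\section{Arrays and the anti-diamond forcing}\label{arrays}

Assume the hypotheses of Theorem \ref{iteration}, and write $W=V[K\times G]$. We work in $W$ unless stated otherwise. By (H2), $\omega_1$ is preserved. Counting names gives $2^{\omega_1}=\kappa$ and $2^\kappa=\kappa^+$.

\subsection{Selectors}
For a set of ordinals $A\in V$, let $\KK(A)$ be the poset, computed in $V$, of countable partial functions from $A\times\omega_1$ to $2$. Thus $\KK=\KK(\kappa)$. Put $c=\bigcup K:\kappa\times\omega_1\to2$. Call $A$ \emph{small} if $A\in V$ and $|A|^V<\kappa$.

\begin{definition}
Let $A$ be a small set of ordinals.
\begin{enumerate}
\item A \emph{selector} on $A$ is a strictly increasing function $s:A\to\kappa$ that belongs to $V$. It determines $b_s:A\times\omega_1\to2$ by $b_s(\beta,i)=c(s(\beta),i)$.
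\item A \emph{threshold} for $A$ is a function $F\in W$ that assigns an ordinal below $\kappa$ to each pair $(\beta,s)$, where $\beta\in A$ and $s$ is a selector on $A\cap\beta$.
\item A selector $s$ on an initial segment of $A$ \emph{obeys $F$ from $\alpha$ on} if $s(\beta)>F(\beta,s\rs\beta)$ for all $\beta\in\dom(s)\setminus\alpha$. We omit $\alpha$ when it is $0$.
\end{enumerate}
\end{definition}

The restriction of $b_s$ to any countable set of $V$ belongs to $V$.

\begin{lemma}\label{selectors}
Every set of at most $\aleph_1$ ordinals is contained in a small set. If $A$ is small, then:
\begin{enumerate}
\item every threshold for $A$ is obeyed by some selector on $A$;
\item for every family $\mathcal D$ of at most $\aleph_1$ dense subsets of $\KK(A)$ there is $\eta<\kappa$ such that, whenever $s$ is a selector on $A$ with all values above $\eta$, each $D\in\mathcal D$ has an element contained in $b_s$.
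\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the $\kappa$-c.c. For the same reason, any threshold $F$ is pointwise bounded by a threshold $F^*\in V$. Working in $V$, define $s(\beta)$ by recursion as the least ordinal above $F^*(\beta,s\rs\beta)$ and above all earlier values. This proves (1).

For (2), note that $|\KK(A)|^V<\kappa$. An enumeration of $\mathcal D$ therefore has a name involving fewer than $\kappa$ conditions, and so lies in $V[(K\rs\eta)\times G]$ for some $\eta<\kappa$. The rest of $K$ is generic over this model. If the values of $s$ are above $\eta$, then $b_s$ is $\KK(A)$-generic over it, because $s$ is an injection in $V$.
\end{proof}

\subsection{The iteration}
We consider functions $p$ with values in ${}^{<\kappa}2$. The \emph{support} of $p$ is the set of points where its value is nonempty. Write $p\sqsubseteq q$ if $p(t)\subset q(t)$ for all $t\in\dom(p)$. We do not distinguish a function from its extensions by empty values.

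Define posets $\PP_\gamma$ for $\gamma\leq\kappa^+$ by recursion. At stage $\beta<\kappa^+$ we are given a $\PP_\beta$-name for a sequence $\langle\dot g^\beta_\delta\in{}^\delta2:\delta\in S^2_1\rangle$, where $S^2_1$ is computed in $W$. A condition in $\PP_\gamma$ is a function $p:\gamma\to{}^{<\kappa}2$ with support of size at most $\aleph_1$ such that, for every $\beta<\gamma$, we have $p\rs\beta\in\PP_\beta$ and
\[
p\rs\beta\Vdash p(\beta)\rs\delta\neq\dot g^\beta_\delta\qquad\text{for all }\delta\in S^2_1\text{ with }\delta\leq\lh(p(\beta)).
\]
Put $q\leq p$ if $p\sqsubseteq q$. The values of a condition are actual sequences, not names.

Our induction will need many copies of the iteration, glued along initial segments. Let $T$ be a tree of height at most $\kappa^+$. Write $|t|$ for the level of a node $t$, and $T\rs\beta$ for the set of nodes of level below $\beta$. For a function $p$ on $T$, write $p\rs\beta$ for its restriction to $T\rs\beta$. Let $p^{<t}$ be the sequence, of length $|t|$, of the values of $p$ at the predecessors of $t$.

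\begin{definition}
$\PP(T)$ consists of the functions $p:T\to{}^{<\kappa}2$ with support of size at most $\aleph_1$ such that $p^{<t}{}^\frown\langle p(t)\rangle\in\PP_{|t|+1}$ for all $t\in T$. Again $q\leq p$ means $p\sqsubseteq q$.
\end{definition}

An ordinal $\gamma$ is a tree, and $\PP(\gamma)=\PP_\gamma$. We will use four facts.
\begin{itemize}
\item[(P1)] Suppose $T'\subset T$ is downward closed, $p\in\PP(T)$, $q\in\PP(T')$ and $p\rs T'\sqsubseteq q$. Then the function that agrees with $q$ on $T'$ and with $p$ elsewhere is in $\PP(T)$.
\item[(P2)] The pointwise union of a countable decreasing sequence of conditions is a condition.
\item[(P3)] Appending one digit to a condition at each of at most $\aleph_1$ nodes gives a condition.
\item[(P4)] Suppose $T$ has height at most $\gamma$, a limit ordinal. If $p$ has support of size at most $\aleph_1$ and $p\rs\alpha\in\PP(T\rs\alpha)$ for all $\alpha<\gamma$, then $p\in\PP(T)$.
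\end{itemize}
Fact (P4) is immediate. The others are checked along each branch by induction on the level. A stronger lower part forces whatever a weaker one forced, and the operations in (P2) and (P3) create no new initial segment whose length has cofinality $\omega_1$. By (P1), $\PP_\beta$ is a regular subposet of $\PP_\gamma$ when $\beta<\gamma$.

\subsection{Arrays}
Let $a$ be a countable set of ordinals in $V$, and let $i<\omega_1$. A \emph{pattern} on $a\times i$ is a function $u:a\times i\to2$ that belongs to $V$. Let $U(a,i)$ be the set of these patterns. Its size is at most $\aleph_1$. Write $u\rs\beta$ for the restriction of $u$ to $(a\cap\beta)\times i$.

Let $U=U(a,i)$. A family $\bar q=\langle q^u:u\in U\rangle$ in $\PP(T)$ is \emph{coherent} if $q^u(t)$ depends only on $t$ and $u\rs(|t|+1)$. Its \emph{support} is the union of the supports of its members. Let
\[
T\otimes U=\{(t,u\rs(|t|+1)):t\in T,\ u\in U\},
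\]
ordered by $(t,w)\leq(t',w')$ if $t\leq t'$ and $w\subset w'$. This is a tree in which $(t,w)$ has level $|t|$. Since $|U|\leq\aleph_1$, coherent families are the same as conditions in $\PP(T\otimes U)$, and we order them accordingly.

For a fixed $v\in U$, the nodes $(t,v\rs(|t|+1))$ form a downward closed copy of $T$. So (P1) gives:
\begin{itemize}
\item[(P5)] If $\bar q$ is coherent, $v\in U$ and $q^*\leq q^v$, then there is a coherent $\bar p\leq\bar q$ with $p^v=q^*$.
\end{itemize}

\begin{definition}\label{arraydef}
An \emph{array} on $T$ is a sequence $\arr=\langle a_i,\bar q_i,\bar p_i:i<\omega_1\rangle$ with the following properties.
\begin{enumerate}
\item The $a_i$ form a $\subset$-increasing sequence of countable sets of ordinals, each in $V$, and $a_0=\emptyset$. We write $U_i=U(a_i,i)$. For $v\in U_i$ and $k\leq i$, we write $v[k]$ for the restriction of $v$ to $a_k\times k$.
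\item $\bar q_i$ and $\bar p_i$ are coherent families indexed by $U_i$, and $\bar p_i\leq\bar q_i$.
\item For $v\in U_{i+1}$, the condition $q^v_{i+1}$ is obtained from $p_i^{v[i]}$ by appending the digit $v(|t|,i)$ at every node $t$ in the support of $\bar p_i$ with $|t|\in a_{i+1}$.
\item For limit $i$ and $v\in U_i$, the condition $q_i^v$ is the pointwise union of $\langle q_k^{v[k]}:k<i\rangle$.
\item The level of each node in the support of some $\bar q_i$ belongs to $\bigcup_k a_k$.
\end{enumerate}
The array \emph{starts with} the unique member of $\bar q_0$. Its \emph{support} is the union of the supports of the $\bar q_i$. A \emph{cover} of $\arr$ is a small set containing $\bigcup_i a_i$.
\end{definition}

To build an array, one only has to choose the $\bar p_i$ and the $a_i$. Clauses (3) and (4) then produce coherent families, by (P3) and (P2). At a limit stage, (H2) provides a suitable $a_i$. Each stage brings at most $\aleph_1$ new levels into the support, so clause (5) can be met by bookkeeping that depends only on the earlier stages. We always do this tacitly.

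An array on $T$ restricts to an array on $T\rs\beta$. It also pulls back to an array on $T\otimes U$, by giving $(t,w)$ the values given to $t$.

\begin{notation}
Let $A$ be a cover of $\arr$ and let $s$ be a selector on $A\cap\beta$. Let $u^s_i\in U_i$ agree with $b_s$ on $(a_i\cap\beta)\times i$ and vanish elsewhere. The conditions $q_i^{u^s_i}\rs\beta$, for $i<\omega_1$, form a decreasing sequence, the \emph{branch} of $\arr$ along $s$. Their pointwise union is denoted by $r_s$.
\end{notation}

So $r_s$ is a function from $T\rs\beta$ to ${}^{<\kappa}2$ with support of size at most $\aleph_1$, but it need not be a condition. By coherence, $r_{s\rs\alpha}=r_s\rs\alpha$ for $\alpha\leq\beta$.

\subsection{Finding a branch with a lower bound}

\begin{lemma}\label{key}
Let $\gamma\leq\kappa^+$, and let $T$ be a tree of height at most $\gamma$.
\begin{itemize}
\item[(a)] Let $\arr$ be an array on $T$ with cover $A$. Suppose that $\beta\leq\gamma$, that $s_0$ is a selector on $A\cap\beta$, and that $r_{s_0}\sqsubseteq p\in\PP(T\rs\beta)$. Then there is a threshold $F$ with the following property. For every selector $s\supset s_0$ on $A\cap\gamma$ that obeys $F$ from $\beta$ on, there is $q\in\PP(T)$ with $p\sqsubseteq q$ and $r_s\sqsubseteq q$.
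\item[(b)] $\PP(T)$ is $\omega_1$-distributive.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $\gamma$, for all trees at once, beginning with (a). We may assume $\beta<\gamma$. Call a selector on an initial segment of $A$ \emph{admissible} if it extends $s_0$ and obeys, from $\beta$ on, the part of $F$ defined so far. Values of $F$ that we do not specify are $0$.

\smallskip
\emph{Case 1: the support of $\arr$ is contained in $T\rs\alpha$ for some $\alpha\in[\beta,\gamma)$.} Apply the induction hypothesis to $T\rs\alpha$. This covers the case $\cf(\gamma)>\omega_1$, and the case where $\gamma=\alpha+1$ and $\alpha\notin A$.

\smallskip
\emph{Case 2: $\gamma=\alpha+1$ and $\alpha\in A$.} Define $F$ below $\alpha$ by applying (a) to $T\rs\alpha$. Let $s'$ be an admissible selector on $A\cap\alpha$, and choose $p'\in\PP(T\rs\alpha)$ with $p,r_{s'}\sqsubseteq p'$. We define $F(\alpha,s')$.

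Let $Y$ be the set of nodes of level $\alpha$ in the support of $\arr$. Let $\zeta<\kappa$ bound the lengths of all sequences that occur in $\arr$. Consider $t\in Y$, $\delta\in S^2_1\cap(\zeta+1)$ and $\varepsilon<\delta$. By (P1), the conditions $q\in\PP(T\rs\alpha)$ such that $q^{<t}$ decides $\dot g^\alpha_\delta(\varepsilon)$ form a dense open set. There are at most $\aleph_1$ of these sets. By (b) for $\alpha$, we may therefore strengthen $p'$ so that, for all such $t$ and $\delta$,
\[
(p')^{<t}\Vdash\dot g^\alpha_\delta=g_{t,\delta}
\]
for some $g_{t,\delta}\in{}^\delta2$.

Suppose $\alpha\in a_{i+1}$ and $e:\{\alpha\}\times(i+1)\to2$ is in $V$. Let $v_e\in U_{i+1}$ be $u^{s'}_{i+1}$ with row $\alpha$ replaced by $e$. Let $D_{t,\delta}$ be the set of all such $e$, for all $i$, with
\[
q_{i+1}^{v_e}(t)\not\subset g_{t,\delta}.
\]
This set is dense in $\KK(\{\alpha\})$. Indeed, for all large $i$, we have $\alpha\in a_{i+1}$ and $t$ lies in the support of $\bar p_i$. If $e$ and $e'$ differ only at $(\alpha,i)$, then $q_{i+1}^{v_e}(t)$ and $q_{i+1}^{v_{e'}}(t)$ are incomparable by Definition \ref{arraydef}(3). So one of $e,e'$ is in $D_{t,\delta}$. Let $F(\alpha,s')$ be the ordinal $\eta$ that Lemma \ref{selectors}(2) gives for the sets $D_{t,\delta}$.

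Now let $s\supset s'$ be an admissible selector on $A\cap\gamma$. Each $D_{t,\delta}$ has an element contained in $b_s$. By coherence it follows that $r_s(t)\neq g_{t,\delta}$. Let $q$ agree with $p'$ below level $\alpha$ and with $r_s$ on level $\alpha$. To see that $q$ is a condition, fix $t\in Y$ and $\delta\in S^2_1$ with $\delta\leq\lh(r_s(t))$. There are two possibilities.
\begin{itemize}
\item Some condition $q^*$ on the branch along $s$ has $\delta\leq\lh(q^*(t))$. Then $(q^*)^{<t}$ forces $r_s(t)\rs\delta\neq\dot g^\alpha_\delta$, and $p'\leq q^*\rs\alpha$.
\item Otherwise $\delta=\lh(r_s(t))\leq\zeta$. Then $(p')^{<t}$ forces $\dot g^\alpha_\delta=g_{t,\delta}\neq r_s(t)$.
\end{itemize}

\emph{Case 3: $\cf(\gamma)=\omega$.} Let $\beta=\gamma_0<\gamma_1<\cdots$ be cofinal in $\gamma$, and put $p_{s_0}=p$. Suppose $s'$ is an admissible selector on $A\cap\gamma_n$ and $r_{s'}\sqsubseteq p_{s'}\in\PP(T\rs\gamma_n)$. Apply (a) to $T\rs\gamma_{n+1}$, $s'$ and $p_{s'}$. This defines $F$ on $[\gamma_n,\gamma_{n+1})$ for the selectors extending $s'$. It also gives, for each admissible $s''\supset s'$ on $A\cap\gamma_{n+1}$, a condition $p_{s''}\leq p_{s'}$ with $r_{s''}\sqsubseteq p_{s''}$. (Here $p_{s'}$ also depends on $n$.) For an admissible $s$ on $A\cap\gamma$, the pointwise union of the conditions $p_{s\rs\gamma_n}$ is as required.

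\smallskip
\emph{Case 4: $\cf(\gamma)=\omega_1$.} We first trade the given array for a new one.

\begin{claim}\label{trade}
For any $\arr,A,\beta,s_0,p$ as in (a), with $\beta<\gamma$, there is a threshold $F$ such that the following holds for every admissible selector $s$ on $A\cap\gamma$. There is an array $\arr'=\langle a'_i,\bar q'_i,\bar p'_i:i<\omega_1\rangle$ on $T$, starting with $p$, such that for each $\alpha<\gamma$ there is $i$ with
\[
r_s\rs\alpha\sqsubseteq q_i'^{\,u}\quad\text{for all }u\in U'_i=U(a'_i,i).
\]
\end{claim}

\begin{proof}[Proof of the claim]
Fix an increasing continuous sequence $\langle\gamma_i:i<\omega_1\rangle$, cofinal in $\gamma$, with $\gamma_0=\beta$. By recursion on $i$ we define $F$ below $\gamma_i$. At the same time, we assign to each admissible selector $s'$ on $A\cap\gamma_i$ an initial segment of an array, ending with $(a'_i,\bar q'_i)$. It will extend the segments assigned to the selectors $s'\rs\gamma_k$ at the stages $k<i$, and it will satisfy
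\[
r_{s'}\sqsubseteq q_i'^{\,u}\in\PP(T\rs\gamma_i)\quad\text{for all }u\in U'_i.\tag{$*$}
\]
Start with $p$. At limit stages follow Definition \ref{arraydef}(4). Then $(*)$ persists by the continuity of the $\gamma_i$.

At a successor step, let $s'$ and its segment be given. Consider the tree
\[
T'=(T\rs\gamma_{i+1})\otimes U'_i,
\]
and pull $\arr$ back to it. Regard $\bar q'_i$ as a condition in $\PP(T'\rs\gamma_i)$. By $(*)$, it contains the union of the branch of the pulled back array along $s'$. The height of $T'$ is at most $\gamma_{i+1}<\gamma$, so (a) applies to $T'$, $s'$ and $\bar q'_i$. Use the resulting threshold to define $F$ on $[\gamma_i,\gamma_{i+1})$ for the selectors extending $s'$.

For each admissible $s''\supset s'$ on $A\cap\gamma_{i+1}$ we obtain a condition in $\PP(T')$. It is a coherent family $\bar p'_i\leq\bar q'_i$ in $\PP(T\rs\gamma_{i+1})$, each member of which contains $r_{s''}$. Choose $a'_{i+1}$ by the bookkeeping, and define $\bar q'_{i+1}$ by Definition \ref{arraydef}(3).

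For an admissible $s$ on $A\cap\gamma$, let $\arr'$ be the union of the segments assigned to the selectors $s\rs\gamma_i$.
\end{proof}

We show that the threshold $F$ of the claim witnesses (a). Let $s$ be admissible, and put $\arr_0=\arr$ and $s^0=s$. Given $\arr_n$ and $s^n$, let $\arr_{n+1}$ be the array supplied by the claim. Choose a cover of $\arr_{n+1}$, and apply the claim to $\arr_{n+1}$ with $\beta=0$. By Lemma \ref{selectors}(1), some selector $s^{n+1}$ obeys the resulting threshold. This completes the recursion on $n<\omega$.

Let $r^n$ be the union of the branch of $\arr_n$ along $s^n$, and let $q$ be the pointwise union of the $r^n$. Fix $\alpha<\gamma$. For each $n$, the claim gives a condition $q_n$ on the branch of $\arr_{n+1}$ along $s^{n+1}$ with
\[
r^n\rs\alpha\sqsubseteq q_n\rs\alpha\sqsubseteq r^{n+1}\rs\alpha.
\]
So $q\rs\alpha$ is the union of the decreasing sequence $\langle q_n\rs\alpha:n<\omega\rangle$ of conditions. By (P2) and (P4), $q\in\PP(T)$. We have $r_s=r^0\sqsubseteq q$. Also $p\sqsubseteq q$, since $\arr_1$ starts with $p$. This proves (a).

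\smallskip
For (b), let $p\in\PP(T)$, and let $D_\xi$, for $\xi<\omega_1$, be dense open sets. Using (P5) and bookkeeping, build an array that starts with $p$, has all $a_i\subset\gamma$, and satisfies:
\begin{quote}
for all $k,\xi<\omega_1$ and $u\in U_k$ there are $i\geq k$ and $v\in U_i$ with $v\supset u$ and $p_i^v\in D_\xi$.
\end{quote}
There are $\aleph_1$ such tasks, and we carry out one at each stage. Let $A\subset\gamma$ be a cover. Let $E_\xi$ be the set of $e\in\KK(A)$ that contain some $v\in U_i$ with $p^v_i\in D_\xi$.

Each $E_\xi$ is dense. Given $e\in\KK(A)$, find $k$ such that the part of $\dom(e)$ lying in $\bigcup_i(a_i\times i)$ is contained in $a_k\times k$. Choose $u\in U_k$ compatible with $e$, and take $v\supset u$ as above. Then $e\cup v\in E_\xi$.

Let $F$ be given by (a) with $\beta=0$. By Lemma \ref{selectors}, there is a selector $s$ on $A$ that obeys $F$ and has values so large that each $E_\xi$ has an element contained in $b_s$. Take $q\in\PP(T)$ with $r_s\sqsubseteq q$. If $v\in U_i$ and $v\subset b_s$, then $q\leq p^v_i$. Hence $q\leq p$ and $q\in\bigcap_\xi D_\xi$.
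\end{proof}

\begin{proof}[Proof of Theorem \ref{iteration}]
The poset $\PP_{\kappa^+}$ is countably closed by (P2), and $\omega_1$-distributive by Lemma \ref{key}. Since $\kappa^{\omega_1}=\kappa$, among any $\kappa^+$ conditions there are two that agree on the intersection of their supports. Their pointwise union is a condition, by induction on the coordinate. So $\PP_{\kappa^+}$ is $\kappa^+$-c.c. Also $|\PP_\beta|\leq\kappa$ for $\beta<\kappa^+$, and $2^\kappa=\kappa^+$. We can therefore choose the names so that every sequence $\langle g_\delta:\delta\in S^2_1\rangle$ of the final model is named at some stage $\beta$.

It remains to see that the generic function at coordinate $\beta$ has domain $\kappa$. Let $p$ be a condition and let $\lh(p(\beta))<\zeta<\kappa$. Strengthen $p\rs\beta$ so that it decides $\dot g^\beta_\delta$, say as $g_\delta$, for all $\delta\in S^2_1$ with $\lh(p(\beta))<\delta\leq\zeta$. There are at most $\aleph_1$ such $\delta$, and each interval $[\lh(p(\beta)),\delta)$ is uncountable. So we can pick pairwise distinct points $w(\delta)$ in these intervals. Extend $p(\beta)$ to a sequence of length $\zeta$ whose value at $w(\delta)$ is $1-g_\delta(w(\delta))$. The result is a condition.
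\end{proof}

\section{A proof of Theorem \ref{main}}\label{proofmain}

\subsection{The model}
Suppose that $V$ satisfies GCH and that $\kappa$ is inaccessible. Let $\MM$ be the following version of Mitchell's forcing \cite{Mit}. A condition is a pair $(x,y)$, where
\begin{itemize}
\item $x\in\Add(\omega,\kappa)$;
\item $y$ is a function on a countable set of uncountable cardinals below $\kappa$;
\item each $y(\beta)$ is a nice $\Add(\omega,\beta)$-name for an element of $\Coll(\omega_1,\beta^+)$.
\end{itemize}
Put $(x',y')\leq(x,y)$ if $x'\leq x$, $\dom(y)\subset\dom(y')$, and $x'\rs\beta\Vdash y'(\beta)\leq y(\beta)$ for all $\beta\in\dom(y)$. We need two standard facts; see \cite{Abr,CFMRS}.
\begin{itemize}
\item[(M1)] $\MM\subset V_\kappa$ is $\kappa$-Knaster and forces $\kappa=\omega_2=2^\omega$. It projects onto $\Add(\omega,\kappa)$, and it is a projection of the product of $\Add(\omega,\kappa)$ with a countably closed poset.
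\item[(M2)] Let $\MM'$ be the same forcing for an inaccessible $\kappa'>\kappa$. In the extension by $\MM$, the quotient $\MM'/\MM$ is a projection of
\[
\Coll(\omega_1,\kappa^+)\times\TT\times\Add(\omega,[\kappa,\kappa')),
\]
where $\TT$ is countably closed. The first factor is coordinate $\kappa$ of $\MM'$, so its generic belongs to the extension by $\MM'$.
\end{itemize}

Let $W=V[K\times G]$ be an extension by $\KK\times\MM$, and let $G_0$ be the induced generic for $\Add(\omega,\kappa)$. By (M1) and Easton's lemma, all countable sequences of ordinals in $W$ lie in $V[G_0]$. This gives (H2). Both factors are $\kappa$-Knaster, so (H1) holds as well.

Fix a $\KK\times\MM$-name for the iteration built in Section \ref{arrays}. The final model is the extension of $W$ by $\PP_{\kappa^+}$. It satisfies clauses (1) and (4) of Theorem \ref{main}.

\subsection{Tame extensions}
Let $\gamma\leq\kappa^+$, and let $H$ be $\PP_\gamma$-generic over $W$. Call $W^+=W[H][K'][R][G_1]$ a \emph{tame} extension of $W[H]$ if
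\begin{itemize}
\item $K'$ is generic for $\KK(I)$, where $I\in V$ is a set of ordinals;
\item $R$ is generic for a countably closed poset of $W[H][K']$;
\item $G_1$ is generic for a poset adding Cohen reals.
\end{itemize}
By Easton's lemma again, all countable sequences of ordinals in $W[K']$ lie in $V[G_0]$. So $\PP_\gamma$ is still countably closed in $W[K']$, and all countable sequences of ordinals in $W[H][K'][R]$ lie in $V[G_0]$.

\begin{lemma}\label{tame}
Let $W^+$ be a tame extension of $W[H]$, and let $\lambda\geq\kappa$.
\begin{enumerate}
\item Suppose that in $W[H]$ we are given a cofinal set $C\subset P_\kappa(\lambda)$ and families $L_y\subset P(y)$ of size less than $\kappa$, for $y\in C$. If $d\subset\lambda$ is in $W^+$ and $d\cap y\in L_y$ for all $y\in C$, then $d\in W[H]$.
\item If $\lambda$ is regular in $W[H]$, then every stationary subset of $\lambda\cap\mathrm{cof}(\omega)$ in $W[H]$ is stationary in $W^+$.
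\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\KK(I)$ is $\kappa$-Knaster in $W[H]$. Let $\langle e_\delta:\delta\in S^2_1\rangle$ be conditions. As $W[H]$ is a $\kappa^+$-c.c.\ extension of $V$, their domains are covered by a set of size $\kappa$ in $V$. Using a bijection from $V$, we may regard each $e_\delta$ as a countable partial function on $\kappa$ that lies in $V$. The domain of $e_\delta\rs\delta$ is bounded in $\delta$, and $V$ has fewer than $\kappa$ conditions below any given bound. By Fodor's lemma, $e_\delta\rs\delta$ is constant on a stationary set. Thinning out so that $\dom(e_\delta)\subset\delta'$ whenever $\delta<\delta'$ leaves $\kappa$ pairwise compatible conditions.

Now (2) follows. Stationary subsets of $\lambda\cap\mathrm{cof}(\omega)$ are preserved by the $\kappa$-c.c.\ step and by the two proper steps.

For (1), by taking traces we may assume that $C$ is all of $P_\kappa(\lambda)^{W[H]}$. We use the following lemma of Unger \cite{Ung}. Suppose $\theta$ is regular uncountable and the square of a poset is $\theta$-c.c. If a set of ordinals in the extension has the property that its intersections with all ground model sets of size less than $\theta$ are in the ground model, then it is itself in the ground model. With $\theta=\omega_1$ this gives $d\in W[H][K'][R]$.

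Next we show $d\in W[H][K']$, by Silver's argument. Suppose not. Work in $W[H][K']$, below a condition forcing that $\dot d$ is new and that $\dot d\cap y\in L_y$ for all countable $y$. Build a binary tree of conditions $\langle r_\sigma:\sigma\in{}^{<\omega}2\rangle$ and ordinals $\alpha_\sigma$ such that $r_{\sigma^\frown0}$ and $r_{\sigma^\frown1}$ decide ``$\alpha_\sigma\in\dot d$'' in opposite ways. The countable set $y$ of all the $\alpha_\sigma$ lies in $W$. Each branch of the tree has a lower bound deciding $\dot d\cap y$, and different branches give different values. Hence $|L_y|\geq2^\omega\geq\kappa$. This is a contradiction, since $\kappa$ is still a cardinal.

Finally, Unger's lemma with $\theta=\kappa$ gives $d\in W[H]$.
\end{proof}

\subsection{Lifting an embedding}
Fix a sufficiently large regular cardinal $\chi$, and let $\gamma\leq\kappa^+$. An elementary embedding $j:Q\to N$ in $V$, with critical point $\kappa$, is \emph{$\gamma$-suitable} if the following hold.
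\begin{enumerate}
\item $Q$ and $N$ are transitive and closed under sequences of length less than $\kappa$.
\item $Q$ is the transitive collapse of some $X\prec H(\chi)$ with $\kappa+1\subset X$. The ordinal $\gamma$ and the name for the iteration up to $\gamma$ belong to $X$ and are fixed by the collapse.
\item That name and $j\rs\gamma$ belong to $N$, and $N\models|\gamma|\leq\kappa^+$.
\end{enumerate}

\begin{lemma}\label{lift}
Let $j:Q\to N$ be $\gamma$-suitable, and let $p\in\PP_\gamma$. In some generic extension of $W$ there are
\begin{itemize}
\item a filter $H\ni p$ that is $\PP_\gamma$-generic over $W$,
\item a tame extension $W^+$ of $W[H]$, and
\item an extension of $j$ to an elementary embedding $j:Q[K\times G][H]\to N^*$, where $N^*$ is a generic extension of $N$,
\end{itemize}
such that every bounded subset of $j(\kappa)$ in $N^*$ belongs to $W^+$.
\end{lemma}

\begin{proof}
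In this proof $\kappa^+$ is computed in $N$. By the $\kappa$-c.c., $Q[K\times G]$ and $N[K\times G]$ are closed under $\omega_1$-sequences in $W$. Apply (M2) in $N$ to $\kappa<j(\kappa)$, and force over $W$ with
\[
\KK([\kappa,j(\kappa)))\times\Coll(\omega_1,\kappa^+)\times\TT\times\Add(\omega,[\kappa,j(\kappa))).
\]
Let $K'\times h\times R_0\times G_1$ be the generic, and let $W^+$ be the resulting model. We obtain a filter $\hat K\times\hat G$, generic over $N$ for $j(\KK\times\MM)$, with $\hat K=K\times K'$ and
\[
h\in N[\hat K\times\hat G]\subset W^+.
\]
The embedding extends to $j:Q[K\times G]\to N[\hat K\times\hat G]$.

\smallskip
\emph{Constructing the array.} In $W$, let $\ZZ$ be the poset of countable initial segments of arrays on the tree $\gamma$. We require that they start with $p$, have all $a_k\subset\gamma$, and end with a pair $(a_i,\bar q_i)$. Only clauses (1)--(4) of Definition \ref{arraydef} are imposed, and the order is end-extension. This poset is countably closed. It belongs to $N[K\times G]$, where its size is at most $\kappa^+$.

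By the uniqueness of the L\'evy collapse \cite[Section 14]{Cum10}, $\Coll(\omega_1,\kappa^+)$ is equivalent in that model to $\ZZ\times\Coll(\omega_1,\kappa^+)$. Replace $h$ accordingly by $Z\times h'$. The union of $Z$ is a sequence $\langle a_i,\bar q_i,\bar p_i:i<\omega_1\rangle$, and $\bigcup_ia_i=\gamma$ by density.

Each $z\in\ZZ$ belongs to $Q[K\times G]$. Since $z$ is hereditarily of size at most $\aleph_1$ over its coordinates, $j(z)$ is obtained from $z$ just by moving each coordinate $\beta$ to $j(\beta)$. As $j\rs\gamma\in N$, the union $\arr$ of $\{j(z):z\in Z\}$ belongs to $N[\hat K\times\hat G]$. In that model it is an array for $j(\PP_\gamma)$, with cover $j''\gamma$.

\smallskip
\emph{Building a master condition.} By elementarity, Lemmas \ref{selectors} and \ref{key} hold in $N[\hat K\times\hat G]$ for $j(\PP_\gamma)$, with $N$ as the ground model. So there are a selector $s\in N$ on $j''\gamma$ and a condition $m\in j(\PP_\gamma)$ below the whole branch of $\arr$ along $s$.

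Define $b:\gamma\times\omega_1\to2$ by $b(\beta,i)=b_s(j(\beta),i)$. Although $s$ was chosen after the forcing, it is an element of $V$. Hence $b\in W[K']$. In $W[K']$, define $\pi:\ZZ\to\PP_\gamma$ by
\[
\pi(z)=q_i^{\,b\rs(a_i\times i)},\qquad\text{where $z$ ends with }(a_i,\bar q_i).
\]
This map preserves the order. If $q^*\leq\pi(z)$, then (P5) and one further step of the array give $z'\leq z$ with $\pi(z')\leq q^*$. So $\pi$ is a projection onto the conditions below $p$.

Since $Z$ is generic over $W[K']$, the filter $H$ generated by $\pi''Z$ is $\PP_\gamma$-generic over $W[K']$. For $z\in Z$, the condition $j(\pi(z))$ lies on the branch of $\arr$ along $s$. Thus $m$ is a lower bound for $j''H$.

Force over $W^+$ to get a generic $\hat H\subset j(\PP_\gamma)$ containing $m$. Then $j$ extends to
\[
j:Q[K\times G][H]\to N^*=N[\hat K\times\hat G][\hat H].
\]
In $N[\hat K\times\hat G]$, the poset $j(\PP_\gamma)$ is $\omega_1$-distributive and $j(\kappa)=\omega_2$. So all bounded subsets of $j(\kappa)$ in $N^*$ lie in $W^+$.

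\smallskip
\emph{The quotient.} By the product lemma, $K'$ is generic over $W[H]$. The filter $Z$ is generic over $W[H][K']$ for $\ZZ/H=\{z:\pi(z)\in H\}$.

This quotient is countably closed. A strictly decreasing $\omega$-sequence $\langle z_n\rangle$ in it belongs to $W$. Adding a limit stage gives a lower bound $z\in\ZZ$ such that $\pi(z)$ is the pointwise union of the $\pi(z_n)$. By genericity and countable closure, $H$ contains a lower bound of the $\pi(z_n)$. Hence $\pi(z)\in H$.

The posets $\Coll(\omega_1,\kappa^+)$ and $\TT$ also remain countably closed in $W[H][K']$. This is because all countable sequences of ordinals in that model lie in $V[G_0]$, and $N[G_0]$ is closed under countable sequences in $V[G_0]$. Therefore
\[
W^+=W[H][K'][Z\times h'\times R_0][G_1]
\]
is a tame extension of $W[H]$.
\end{proof}

\subsection{The compactness principles}
Assume now that $\kappa$ is supercompact and that GCH holds, as we may. Suppose some $p\in\PP_{\kappa^+}$ forces that clause (2) or (3) of Theorem \ref{main} fails at $\lambda$. Take $\chi$ much larger than $\lambda$. Let $j$ be an $|H(\chi)|$-supercompactness embedding with critical point $\kappa$ and $j(\kappa)>\chi$. Its restriction to $Q=H(\chi)$ is a $\kappa^+$-suitable embedding into $N=j(Q)$, and $j\rs\lambda\in N$.

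Take $H\ni p$, $W^+$ and $N^*$ from Lemma \ref{lift}. Then $Q[K\times G][H]$ is $H(\chi)^{W[H]}$. We reach a contradiction by verifying both clauses at $\lambda$ in $W[H]$.

Let $\vec d=\langle d_x:x\in P_\kappa(\lambda)\rangle$ be a thin list, as witnessed by a club $C$. For $y\in C$, put $L_y=\{d_x\cap y:y\subset x\}$. Let
\[
d=\{\alpha<\lambda:j(\alpha)\in j(\vec d)_{j''\lambda}\}.
\]
Then $d\in N^*$, so $d\in W^+$. For $y\in C$ we have $j(y)=j''y\subset j''\lambda$, and so
\[
j(\vec d)_{j''\lambda}\cap j(y)\in j(L_y)=j''L_y.
\]
Thus $d\cap y\in L_y$. By Lemma \ref{tame}(1), $d\in W[H]$. Now $j(d)\cap j''\lambda=j(\vec d)_{j''\lambda}$. Also $j''\lambda\in j(C')$ for every club $C'\subset P_\kappa(\lambda)$ of $W[H]$. By elementarity, $d$ is an ineffable branch.

Next let $\lambda$ be regular, and let $E\subset\lambda\cap\mathrm{cof}(\omega)$ be stationary. By Lemma \ref{tame}(2), $E$ is stationary in $W^+$. Hence it is stationary in $N^*$, where $\lambda$ has cofinality $\omega_1$. The map $j\rs\lambda$ is continuous at points of countable cofinality, so $j''E$ is stationary in $\sup j''\lambda<j(\lambda)$. Thus $j(E)$ reflects at an ordinal of cofinality $\omega_1$, and by elementarity so does $E$. This completes the proof of Theorem \ref{main}.\qed

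\section{From the optimal assumption}\label{optimal}

\begin{theorem}\label{weaklycompact}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item $2^{\omega_1}=\omega_2$, the tree property holds at $\omega_2$, every stationary subset of $S^2_0$ reflects, and $\diamondsuit(S^2_1)$ fails.
\end{enumerate}
\end{theorem}

We use Hauser's characterization of weak compactness \cite{Hau}. Let $\kappa$ be weakly compact, and let $Q\ni\kappa$ be a transitive set of size $\kappa$ with ${}^{<\kappa}Q\subset Q$. Then there is an elementary $j:Q\to N$ with critical point $\kappa$ such that $N$ is transitive, ${}^{<\kappa}N\subset N$, and $j,Q\in N$.

\begin{proof}[Proof of Theorem \ref{weaklycompact}]
The tree property at $\omega_2$ implies that $\omega_2$ is weakly compact in $L$, by a theorem of Silver; see \cite{Mit}. Conversely, let $\kappa$ be weakly compact. Passing to $L$, we may assume GCH. We use the model of Section \ref{proofmain}.

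Suppose some $p\in\PP_{\kappa^+}$ forces that $\dot B$ is either a $\kappa$-Aronszajn tree with underlying set $\kappa$, or a nonreflecting stationary subset of $S^2_0$. By the $\kappa^+$-c.c., we may assume that $p\in\PP_\gamma$ and that $\dot B$ is a $\PP_\gamma$-name, for some $\gamma<\kappa^+$. Then $p$ forces the same statement in $\PP_\gamma$. Indeed, the rest of the iteration adds no subsets of $\omega_1$, and a cofinal branch or a club would persist to the final model.

The iteration up to $\gamma$ and the name $\dot B$ have $\KK\times\MM$-names in $H(\kappa^+)^V$. In $V$, put these names into some $X\prec H(\chi)$ of size $\kappa$ with $\kappa+1\subset X$ and ${}^{<\kappa}X\subset X$. Let $Q$ be its transitive collapse. The embedding $j:Q\to N$ given by Hauser's theorem is $\gamma$-suitable. Take $H\ni p$, $W^+$ and $N^*$ from Lemma \ref{lift}, and let $B=\dot B^H\in Q[K\times G][H]$.

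Suppose $B$ is a tree. The first $\kappa$ levels of $j(B)$ are those of $B$. So the predecessors of a node on level $\kappa$ form a cofinal branch $d$ of $B$, and $d\in W^+$. For $y\in P_\kappa(\kappa)^{W[H]}$, choose a level of $B$ above all nodes in $y$. Let $L_y$ consist of the traces on $y$ of the sets of predecessors of the nodes on that level. Then $|L_y|<\kappa$ and $d\cap y\in L_y$. Lemma \ref{tame}(1) gives $d\in W[H]$, a contradiction.

Suppose $B$ is a stationary subset of $S^2_0$. By Lemma \ref{tame}(2), the set $B=j(B)\cap\kappa$ is stationary in $N^*$, where $\cf(\kappa)=\omega_1$. By elementarity, $B$ reflects in $Q[K\times G][H]$. This model contains all bounded subsets of $\kappa$ that lie in $W[H]$. So $B$ reflects in $W[H]$, again a contradiction.
\end{proof}

\section{Remarks and open questions}\label{questions}

In Lemma \ref{lift}, $\kappa$ is collapsed by a countably closed forcing before any new real appears. Our argument therefore produces no non-approachable points, and it leaves one of the standard compactness principles at $\omega_2$ undecided.

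\begin{question}
Does $2^{\omega_1}=\omega_2$, together with the failure of the approachability property at $\omega_2$, imply $\diamondsuit(S^2_1)$?
\end{question}

The proof of Claim \ref{trade} makes a single choice of $s$ that works for all patterns of the new array. This is possible because the iterands only ask us to avoid a few values. To refute the weak diamond one has to hit a prescribed value, and that value may depend on the pattern.

\begin{question}
Is the tree property at $\omega_2$ consistent with $2^{\omega_1}=\omega_2$ and the failure of the weak diamond on $S^2_1$?
\end{question}

Finally, we have not shown that the factor $\KK(I)$ in a tame extension is proper. For this reason we obtain reflection only for stationary sets of ordinals.

\begin{question}
Is $\neg\diamondsuit(S^2_1)$ consistent with $2^\omega=2^{\omega_1}=\omega_2$ and the reflection of stationary subsets of $[\lambda]^\omega$ for all $\lambda\geq\omega_2$?
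\end{question}

\begin{thebibliography}{CFMRS18}

\bibitem[Abr83]{Abr}
U.~Abraham.
\newblock Aronszajn trees on $\aleph_2$ and $\aleph_3$.
\newblock {\em Ann. Pure Appl. Logic}, 24:213--230, 1983.

\bibitem[Bau84]{Bau}
J.~E. Baumgartner.
\newblock Applications of the proper forcing axiom.
\newblock In {\em Handbook of set-theoretic topology}, pages 913--959. North-Holland, 1984.

\bibitem[CFMRS18]{CFMRS}
J.~Cummings, S.-D. Friedman, M.~Magidor, A.~Rinot, and D.~Sinapova.
\newblock The eightfold way.
\newblock {\em J. Symbolic Logic}, 83:349--371, 2018.

\bibitem[Cum10]{Cum10}
J.~Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of set theory}, pages 775--883. Springer, 2010.

\bibitem[Cum18]{Cum18}
J.~Cummings.
\newblock Aronszajn and Kurepa trees.
\newblock {\em Arch. Math. Logic}, 57:83--90, 2018.

\bibitem[FMS88]{FMS}
M.~Foreman, M.~Magidor, and S.~Shelah.
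\newblock Martin's maximum, saturated ideals, and nonregular ultrafilters. I.
\newblock {\em Ann. of Math. (2)}, 127:1--47, 1988.

\bibitem[Hau91]{Hau}
K.~Hauser.
\newblock Indescribable cardinals and elementary embeddings.
\newblock {\em J. Symbolic Logic}, 56:439--457, 1991.

\bibitem[JK69]{JK}
R.~Jensen and K.~Kunen.
\newblock Some combinatorial properties of $L$ and $V$.
\newblock Unpublished manuscript, 1969.

\bibitem[LHS22]{LHS}
C.~Lambie-Hanson and \v{S}.~Stejskalov\'a.
\newblock Strong tree properties, Kurepa trees, and guessing models.
\newblock arXiv:2209.01925.

\bibitem[Mit72]{Mit}
W.~Mitchell.
\newblock Aronszajn trees and the independence of the transfer property.
\newblock {\em Ann. Math. Logic}, 5:21--46, 1972/73.

\bibitem[She10]{She}
S.~Shelah.
\newblock Diamonds.
\newblock {\em Proc. Amer. Math. Soc.}, 138:2151--2161, 2010.

\bibitem[SK80]{SK}
C.~I. Steinhorn and J.~H. King.
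\newblock The uniformization property for $\aleph_2$.
\newblock {\em Israel J. Math.}, 36:248--256, 1980.

\bibitem[Ung15]{Ung}
S.~Unger.
\newblock Fragility and indestructibility II.
\newblock {\em Ann. Pure Appl. Logic}, 166:1110--1122, 2015.

\bibitem[VW11]{VW}
M.~Viale and C.~Wei\ss.
\newblock On the consistency strength of the proper forcing axiom.
\newblock {\em Adv. Math.}, 228:2672--2687, 2011.

\bibitem[Wei12]{Wei}
C.~Wei\ss.
\newblock The combinatorial essence of supercompactness.
\newblock {\em Ann. Pure Appl. Logic}, 163:1710--1717, 2012.

\bibitem[Zha20]{Zha}
J.~Zhang.
\newblock Reflection principles, GCH and the uniformization properties.
\newblock arXiv:2001.12005.

\end{thebibliography}

\end{document}
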